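\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Survival of the even Mott lobes of a spin-1 Bose Hubbard chain with an attractive three body interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean field theory predicts that an attractive three body interaction $U_3$ removes the second and fourth Mott insulating (MI) lobes of an antiferromagnetic spin-1 Bose gas once $\Delta=|U_3|-U_0-2U_2$ is positive. We show that both lobes survive in one dimension. For small $\Delta$ and hopping $t\ll\Delta$, spin and charge combine into an $SU(6)$ antiferromagnet, in any dimension. For the full bosonic chain, with no cutoff on the occupation, we prove that the density is exactly $2$ or $4$ on intervals of chemical potential whose asymptotic widths are $2.726\,t^2/\Delta$ and $7.633\,t^2/\Delta$. The ground state there is a gapped doublet with momenta differing by $\pi$, in place of the unique on-site singlet state of the usual even lobes. We also obtain the limiting equation of state between the odd lobes. The proof uses a gap criterion that allows a non-self-adjoint transfer operator.
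\end{abstract}

\maketitle

\section{Introduction}

Ultracold bosons in optical lattices give access to quantum phase transitions with tunable parameters. The best known example is the transition from a superfluid to a Mott insulator (MI) \cite{Jaksch,Greiner}. An optical trap leaves the hyperfine spin free, and spin-1 atoms are then described by a spinor Bose Hubbard model with a spin independent interaction $U_0$ and a spin dependent interaction $U_2$ \cite{Ho,Imambekov}.

In the antiferromagnetic case, $U_2>0$, the MI lobes have an odd-even asymmetry. At small hopping the even lobes consist of on-site singlets. The odd lobes carry a spin 1 on each site and dimerize in one dimension \cite{Yip,Rizzi}. The effect of a repulsive three body interaction on these lobes has been studied with the density matrix renormalization group (DMRG) \cite{Hincapie}.

Safavi-Naini {\it et al.} \cite{Safavi} proposed an attraction $U_3<0$ that acts only on triply occupied sites. For spin-0 bosons they found a direct transition from the first to the third lobe. Singh, Greschner and Mishra \cite{Singh} later found, by DMRG, cluster mean field and strong coupling methods, that a pair superfluid lies between these lobes. Nabi and Basu \cite{NB} treated the spin-1 gas in the mean field approximation (MFA). Their main result is that the third lobe engulfs the second and the fourth when $|U_3|$ exceeds $U_0+2U_2$. We know of no treatment of this spin-1 problem beyond the MFA.

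In this work we analyze the quantum model just past that threshold. We identify an emergent $SU(6)$ symmetry and prove that, in the chain, the even lobes are not engulfed. An MI phase reappears at densities $2$ and $4$, although the atomic limit has no such lobes and almost every site holds an odd number of atoms. We determine the edges of these lobes to leading order.

Several tools are borrowed. The effective chain is the singlet projector chain solved in Refs.~\cite{BB,Klumper,Affleck}. We use its loop representation \cite{AN,ADW}, the exponential decay proved in Ref.~\cite{DLM}, and chessboard estimates \cite{FILS}, which were applied to Potts phase coexistence in Ref.~\cite{KS}. The idea of proving a gap by improving one partition function alternately in space and in imaginary time comes from the recent proof of the Haldane gap \cite{Haldane}; see Refs.~\cite{Grover,Lu} for extensions. That argument uses a self-adjoint spatial transfer operator. The operator for the bosons is not self-adjoint, and we replace the spatial step by an analytic continuation.

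\section{Model}

We write the Hamiltonian of Ref.~\cite{NB} in Cartesian spin components $\alpha=x,y,z$:
\begin{equation}
H=-t\sum_{\langle ij\rangle,\alpha}(a^\dagger_{i\alpha}a_{j\alpha}+{\rm h.c.})
+\sum_i\Big[\frac{U_0}{2}n_i(n_i-1)+\frac{U_2}{2}({\bf S}_i^2-2n_i)+U_3\delta_{n_i,3}-\mu n_i\Big].
\label{H}
\end{equation}
Each bond is counted once, and $N=\sum_in_i$. We fix $0<U_2<U_0/2$ and put
\begin{equation}
U_3=-(U_0+2U_2+\Delta),\qquad \Delta>0 .
\end{equation}
The two lobes of interest have density $\nu=2$ and $\nu=4$. Their centers, and the relevant energy scale, will be
\begin{equation}
\mu_2=U_0-2U_2-\frac{\Delta}{2},\qquad \mu_4=4U_0+\frac{\Delta}{2},\qquad
J=\frac{\nu(\nu+3)}{9}\,\frac{t^2}{\Delta}.
\label{J}
\end{equation}
We write $\mu=\mu_\nu+Jh$, $q_i=n_i-\nu$ and $Q=\sum_iq_i$. By the \emph{strong coupling limit} we mean $\Delta/U_0\to0^+$ and $t/\Delta\to0^+$, at any relative rate and with $h$ bounded.

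\section{Results}

\subsection{MI lobes in the atomic limit}

A site with $n$ atoms has one multiplet for each spin $S=n,n-2,\dots$, down to $0$ or $1$. Let $\tilde n=n-2$ for $\nu=2$, and $\tilde n=4-n$ for $\nu=4$. At $\mu=\mu_\nu$ the on-site energy is, up to a constant,
\begin{equation}
v(S,n)=\tilde n\Big[\frac{U_0}{2}(\tilde n+1)+U_2\Big]+\frac{U_2}{2}S(S+1)+U_3\delta_{\tilde n,1}+\frac{\Delta}{2}(\tilde n+1).
\end{equation}
It vanishes on the six states with $S=1$ and $n=\nu\pm1$. It equals $\Delta/2$ on the singlet $|\nu\rangle$ with $\nu$ atoms. For small $\Delta$ it is at least $g(n+1)$ on all other states, where $g>0$ depends only on $U_0$ and $U_2$. At $t=0$ the density therefore jumps from $\nu-1$ to $\nu+1$ at $\mu_\nu$, as in Ref.~\cite{NB}.

Rotation invariance gives $\langle\nu|a^\dagger_\alpha a_{\alpha'}|\nu\rangle=\delta_{\alpha\alpha'}\,\nu/3$. An orthonormal basis $|\pm,\alpha\rangle$ of the six low states, with $q=\pm1$, is thus defined by
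\begin{equation}
a^\dagger_\alpha|\nu\rangle=\sqrt{1+\nu/3}\,|+,\alpha\rangle,\qquad
a_\alpha|\nu\rangle=\sqrt{\nu/3}\,|-,\alpha\rangle .
\label{amp}
\end{equation}
From now on we drop the constant and write $H=V+T-JhQ$, where $V=\sum_iv_i$ and $T$ is the hopping term.

\subsection{Effective Hamiltonian and equation of state}

On the low states of a bond define
\begin{equation}
|\Omega\rangle=\sum_\alpha\big(|+,\alpha\rangle|-,\alpha\rangle+|-,\alpha\rangle|+,\alpha\rangle\big),\qquad K=|\Omega\rangle\langle\Omega| ,
\end{equation}
and let
\begin{equation}
H_{\rm eff}=-\sum_{\langle ij\rangle}K_{ij}-hQ .
\label{Heff}
\end{equation}
Label the six vectors $(|+,\alpha\rangle+|-,\alpha\rangle)/\sqrt2$ and $i(|+,\alpha\rangle-|-,\alpha\rangle)/\sqrt2$ by $\sigma=1,\dots,6$. In this basis $|\Omega\rangle=\sum_\sigma|\sigma\sigma\rangle$, and $q$ is imaginary and antisymmetric.

At $h=0$, $H_{\rm eff}$ is therefore $SO(6)$ invariant on any graph. Both $Q$ and the physical spin are among the generators. On a bipartite lattice it is the $SU(6)$ antiferromagnet with conjugate fundamental representations on the two sublattices.

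\begin{lemma}\label{finite}
On a fixed graph with $N_s$ sites, the lowest $6^{N_s}$ levels of $H/J$ converge in the strong coupling limit to those of $H_{\rm eff}$, in each symmetry sector. Also $\Tr e^{-\beta H/J}\to\Tr e^{-\beta H_{\rm eff}}$. The convergence is uniform for bounded $h$ and for $\beta$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\Pi$ project on the kernel of $V$, and $\bar\Pi=1-\Pi$. A hop reverses the parity of two sites, so $\Pi T\Pi=0$. With constants depending on the graph,
\[
\|T\Pi\|\le Ct,\qquad \pm T\le Ct(N+1),\qquad (N+1)\bar\Pi\le CV/\Delta .
\]
On the range of $\bar\Pi$, the operator $T-JhQ$ is thus bounded by $O(t/\Delta)V$. The Cauchy-Schwarz inequality for the off-diagonal block then gives
\begin{equation}
H\ge V/2-CJ .
\label{lower}
\end{equation}
Since $\Delta/J\to\infty$, the min-max principle shows that the levels beyond the first $6^{N_s}$ drop out of the trace.

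At energies of order $J$, the Schur complement of $H$ on the range of $\Pi$ is
\[
-JhQ-\Pi TV^{-1}T\Pi+O(Jt/\Delta).
\]
By parity, both hops must occur on the same bond. The intermediate state $|\nu\rangle|\nu\rangle$ costs $\Delta$, and by Eq.~(\ref{amp}) it contributes $-JK$. All other intermediate states cost at least $g$ and contribute $O(t^2/g)=o(J)$.
\end{proof}

For the chain we need the exact magnetization curve of the spin-$\frac12$ model
\begin{equation}
H_{\rm XXZ}=\sum_i\big(s^x_is^x_{i+1}+s^y_is^y_{i+1}+3s^z_is^z_{i+1}-hs^z_i\big).
\end{equation}
It was found by Yang and Yang \cite{YY}, and their assumption on the Bethe roots was proved in Ref.~\cite{Kozlowski}. The magnetization ${\cal M}(h)=2\langle s^z\rangle$ is odd and continuous. It vanishes for $|h|\le h_c$, increases strictly for $h_c<h<4$, and equals $1$ for $h\ge4$. With $\cosh\zeta=3$,
\begin{equation}
h_c=\sinh\zeta\sum_{k=-\infty}^{\infty}\frac{(-1)^k}{\cosh k\zeta}\simeq1.2268 .
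\label{hc}
\end{equation}

\begin{theorem}\label{one}
On $\mathbb Z^d$, for any $d$ and fixed $h$, the ground state energy per site of $H/J$ converges in the strong coupling limit to that of $H_{\rm eff}$. For $d=1$ the density obeys $\rho-\nu\to{\cal M}(h)$.
\end{theorem}

\begin{proof}
Let $E_\ell(t)$ be the ground state energy of an open cube of side $\ell$, at fixed $\mu$, and let $e$ be the energy per site of the infinite lattice. Then
\[
\ell^{-d}E_\ell\big(t\ell/(\ell-1)\big)\le e\le\ell^{-d}E_\ell(t).
\]
The lower bound follows by writing $H$ as an average over all translates of the cube, as in Ref.~\cite{Anderson}. The upper bound uses a product of cube ground states of definite particle number. Apply Lemma~\ref{finite} and then let $\ell\to\infty$.

For $d=1$, expand in powers of $K$ \cite{AN}. A term is a finite set $\omega$ of bars, each specified by a bond and a time in $[0,\beta]$. A worldline that meets a bar crosses the bond and reverses its direction in time, so $\omega$ defines a set of loops. If $w$ is the winding number of a loop in time, then
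\begin{equation}
\Tr e^{-\beta H_{\rm eff}}=\int d\omega\prod_{\rm loops}6\cosh(\beta hw).
\label{loops}
\end{equation}

On an open chain of $L$ sites, replace $|\Omega\rangle$ by $e^{\zeta/2}|{\uparrow\downarrow}\rangle+e^{-\zeta/2}|{\downarrow\uparrow}\rangle$ and $q$ by $2s^z$. This gives $2H_{\rm XXZ}$, up to a constant, boundary fields and a sublattice rotation \cite{BB,ADW}. Contractible loops keep the weight $2\cosh\zeta=6$. Each winding loop, of which there are at most $L$, has weight $2\cosh\beta h$ in place of $6\cosh\beta h$.

The two partition functions differ by a factor of at most $3^L$ for all $\beta$, so the ground state energies agree. The energy per site is concave in $h$ and its limit is differentiable. Hence the densities converge.
\end{proof}

\subsection{Phase diagram of the chain}

Theorem~\ref{one} shows that $\rho$ is close to $\nu$ for $|h|<h_c$. A true MI lobe requires $\rho=\nu$ exactly, at nonzero $t$ and $\Delta$. This is our main result. Let $E_1(L)\le E_2(L)\le\cdots$ be the levels on a ring of $L$ sites, with all particle numbers included.

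\begin{theorem}\label{two}
Let $\nu=2$ or $4$, and $0<h_1<h_c$. There are $\kappa>0$, $\gamma>0$ and $L_0$ such that the following holds for the Hamiltonian (\ref{H}) whenever
\[
0<\Delta<\kappa U_0,\qquad 0<t<\kappa\Delta,\qquad |\mu-\mu_\nu|\le h_1J,\qquad L\ge L_0 .
\]
(i) For even $L$, the two lowest states have $N=\nu L$, total spin zero, and momenta that differ by $\pi$. Moreover $E_3-E_2\ge\gamma J$, while $E_2-E_1\to0$ as $L\to\infty$.

\noindent(ii) For odd $L$, $E_1(L)-\frac12[E_1(L-1)+E_1(L+1)]\ge\gamma J$.
\end{theorem}

Thus $\rho=\nu$ on the whole interval $|h|\le h_1$. By Theorem~\ref{one}, $\rho\neq\nu$ near the limit for any fixed $|h|>h_c$. The edges of the lobe are therefore $\mu_\pm=\mu_\nu\pm[h_c+o(1)]J$, and its Mott gap is
\begin{equation}
\mu_+-\mu_-=[1+o(1)]\,\frac{2\nu(\nu+3)h_c}{9}\,\frac{t^2}{\Delta}\simeq
\begin{cases}2.726\,t^2/\Delta,&\nu=2,\\ 7.633\,t^2/\Delta,&\nu=4.\end{cases}
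\label{width}
\end{equation}
The MFA jump from $\nu-1$ to $\nu+1$ is replaced, in the limit, by a continuous rise across $|h|\le4$. The even lobe occupies the central $31\%$ of this window.

The doublet in (i) and the kink energy in (ii) are the spectral signatures of dimerization. The corresponding order has been proved for $H_{\rm eff}$ at $h=0$ \cite{ADW}. To leading order, each dimer is the state $|\Omega\rangle$, in which a singlet pair of atoms is shared between two sites whose spins also form a singlet.

The remaining subsections prove Theorem~\ref{two}. We derive a finite temperature criterion for a gap, verify it for $H_{\rm eff}$, and transfer it to the bosons. Energies are now measured in units of $J$, and $Z(L,\beta)$ is the partition function of a ring of $L\ge3$ sites.

\subsection{Spatial transfer operator}

Both ring Hamiltonians have the form $\sum_i\big[o_i-\sum_bA_{b,i}B_{b,i+1}\big]$. Following Refs.~\cite{Suzuki,AN,Haldane}, call a finite set of times in $[0,\beta]$, each carrying a label $b$, a bond history. Given two histories $\xi$ and $\xi'$, insert $B_b$ at the times of $\xi$ and $A_b$ at the times of $\xi'$, and propagate with $e^{-\tau o}$ in between. Let $W(\xi,\xi')$ be the one-site trace of this product. The Dyson series is then $Z(L,\beta)=\Tr W^L$, where $W$ acts on square integrable functions of the history.

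For $H_{\rm eff}$, take $o=-hq$ and $A_b=B_b=|\sigma\rangle\langle\sigma'|$. The kernel is bounded by $6e^{\beta|{\rm Re}\,h|}$, and the space of histories has measure $e^{36\beta}$. Thus $W$ is Hilbert-Schmidt, also for complex $h$. For imaginary $h$ it is real and symmetric.

For the bosons, take $o=v/J-hq$, let $A_b$ run over $\sqrt{t/J}\,a_\alpha$ and $\sqrt{t/J}\,a^\dagger_\alpha$, and put $B_b=A_b^\dagger$. We have
\[
{\bf S}^2=n(n+1)-\sum_{\alpha\alpha'}a^\dagger_\alpha a^\dagger_\alpha a_{\alpha'}a_{\alpha'},
\]
so for $U_2>0$ all terms of the series are nonnegative in the Cartesian occupation basis. The series may therefore be summed with an occupation cutoff, which is then removed by monotone convergence.

The squared Hilbert-Schmidt norm $\int W(\xi,\xi')^2\,d\xi\,d\xi'$ is the partition function of two sites with $T$ replaced by $-2t\sum_\alpha(a_{1\alpha}a_{2\alpha}+{\rm h.c.})$. This term has all the properties used to derive Eq.~(\ref{lower}). The norm is hence at most $Ce^{C\beta}$ for $\beta\ge1$, uniformly near the strong coupling limit.

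In both cases the eigenvalues $\lambda_k(\beta)$ of $W$, ordered by decreasing modulus, satisfy $Z(L,\beta)=\sum_k\lambda_k^L$. For real $h$ they come in conjugate pairs or are real. Since $Z>0$, Pringsheim's theorem lets us take $\lambda_1>0$, and $\lambda_1=\limsup_LZ^{1/L}$. A product trial state gives $\lambda_1\ge e^{-|h|\beta}$. Thus, for $|h|\le h_c$ and $\beta\ge1$,
\begin{equation}
\sum_k|\lambda_k|^2\le e^{A\beta}\lambda_1^2 ,
\label{apriori}
\end{equation}
with $A$ independent of $t$, $\Delta$ and $h$ near the limit. This bound is unchanged if a constant is added to the energy per site.

We use two elementary facts. The first concerns
\begin{equation}
\Xi(L)=\frac{Z(L)^3-3Z(L)Z(2L)+2Z(3L)}{6}=\sum_{k_1<k_2<k_3}(\lambda_{k_1}\lambda_{k_2}\lambda_{k_3})^L .
\end{equation}
The poles of its generating function cannot cancel. Therefore
\begin{equation}
\limsup_{L\to\infty}|\Xi(L)|^{1/L}=|\lambda_1\lambda_2\lambda_3|\ge|\lambda_3|^3,\qquad
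|\Xi(L)|\le|\lambda_1\lambda_2\lambda_3|^{L-2}\Big(\sum_k|\lambda_k|^2\Big)^3 .
\label{Xi}
\end{equation}
Unlike the individual eigenvalues, $\Xi(L)$ is analytic in $h$ and in ${\rm Re}\,\beta>0$.

\begin{lemma}\label{pair}
Let $p_1\ge p_2\ge\cdots\ge0$ and $\sum_kp_k^m=2+O(\eta)$ for $m=1,2,3$, with $\eta$ small. Then $p_1,p_2=1+O(\sqrt\eta)$ and $\sum_{k\ge3}p_k=O(\eta)$.
\end{lemma}

\begin{proof}
We have $\sum_kp_k(1-p_k)^2=O(\eta)$. The $p_k\le1/2$ therefore sum to $O(\eta)$, and each of the others is $1+O(\sqrt\eta)$. The case $m=1$ shows that there are exactly two of the latter.
\end{proof}

\subsection{Gap criterion}

We say that ${\cal C}(\beta,c,\epsilon)$ holds if, after a constant is added to the energy per site,
\begin{equation}
|\lambda_1-1|\le\epsilon,\qquad|\lambda_2+1|\le\epsilon,\qquad|\lambda_3|\le e^{-c}
\end{equation}
at all inverse temperatures in $[\beta,3\beta]$.

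\begin{proposition}\label{crit}
Assume Eq.~(\ref{apriori}), and let $0<c_0<1$. Suppose ${\cal C}(\beta_0,c_0,e^{-c_0\beta_0})$ holds for some $\beta_0$ above a threshold depending only on $A$ and $c_0$. Then the spectral bounds in Theorem~\ref{two} hold with $\gamma=c_0/4$, and with $L_0$ depending only on $A$, $c_0$ and $\beta_0$.
\end{proposition}

\begin{proof}
Assume ${\cal C}(\beta,c,\epsilon)$ with $c\le1$ and $\epsilon\ge e^{-\beta}$. Put $\Lambda=M\beta/c$ and $\eta=\Lambda\epsilon$, where $M$ is a large constant depending only on $A$. Suppose that $\eta$ is small. We show that the condition improves when $\beta$ is multiplied by $4$.

\emph{Step 1: the spatial gap at lower temperature.}
The function $\ln\lambda_1$ is convex in $\beta$. Also $\ln\lambda_1(m\beta)\le m\ln\lambda_1(\beta)$ for $m\ge1$, because $Z(L,m\beta)\le Z(L,\beta)^m$. Hence $\lambda_1=1+O(\epsilon)$ on $[\beta,25\beta]$.

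Consider $\Xi(L)$ at complex inverse temperatures $\beta'$ in the rectangle $\beta\le{\rm Re}\,\beta'\le25\beta$, $|{\rm Im}\,\beta'|\le\beta$. Since $|Z(L,\beta')|\le Z(L,{\rm Re}\,\beta')$, we have $|\Xi(L)|\le C_\beta e^{O(\epsilon)L}$ there. On the slit $[\beta,3\beta]$, Eq.~(\ref{Xi}) gives $|\Xi(L)|\le C_\beta e^{(-c+2\epsilon)L}$. The constant $C_\beta$ does not depend on $L$.

Seen from $[4\beta,24\beta]$, the slit has harmonic measure at least $7\theta$, for an absolute constant $\theta>0$. Apply the two-constants theorem \cite{Ransford} and let $L\to\infty$. Since $\epsilon\ll c$, we obtain
\[
|\lambda_3|\le e^{-2\theta c}\quad\text{on }[4\beta,24\beta].
\]
By Eq.~(\ref{apriori}) we can now fix $M$ so that, on both $[\beta,3\beta]$ and $[4\beta,24\beta]$,
\begin{equation}
\sum_{k\ge3}|\lambda_k|^L\le e^{-8\beta}\le\eta^8\qquad(L\ge\Lambda).
\label{rest}
\end{equation}

\emph{Step 2: the levels of the ring.}
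Let $\Lambda\le L\le5\Lambda/\theta$. On $[\beta,3\beta]$ the partition function is $2+O(\eta)$ for even $L$ and $O(\eta)$ for odd $L$. Lemma~\ref{pair} gives
\begin{align}
&e^{-\beta E_{1,2}}=1+O(\sqrt\eta),\qquad\sum_{k\ge3}e^{-\beta E_k}=O(\eta)&&(L\text{ even}),\nonumber\\
&\sum_ke^{-\beta E_k}=O(\eta)&&(L\text{ odd}).
\label{levels}
\end{align}

\emph{Step 3: the two leading eigenvalues.}
Fix an even $L\in[\Lambda,\Lambda+2]$. For $4\le m\le24$ put $\eta_m=\eta^{\min(m,8)}$. Equation~(\ref{levels}) gives $Z(L+1,m\beta)=O(\eta_m)$. With Eq.~(\ref{rest}), at inverse temperature $m\beta$,
\[
(\lambda_2/\lambda_1)^{L+1}=-1+O(\eta_m).
\]
In particular $|\lambda_2|>|\lambda_3|$, so $\lambda_2$ has no conjugate partner and is real and negative. It follows that $Z(L',m\beta)=2\lambda_1^{L'}[1+O(\eta_m)]$ for $L'=L$ and $L'=2L$.

Write the two leading Boltzmann weights at $\beta$ as $e^{f\pm x}$ for length $L$, and as $e^{f'\pm y}$ for length $2L$. Here $x,y=O(\sqrt\eta)$. Comparing with Eq.~(\ref{levels}) gives
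\begin{align}
L\ln\lambda_1(m\beta)&=mf+\ln\cosh mx+O(\eta_m),\label{first}\\
2L\ln\lambda_1(m\beta)&=mf'+\ln\cosh my+O(\eta_m).\nonumber
\end{align}
Eliminate $\lambda_1$ and expand. For $m=8,16,24$,
\[
m(f'-2f)+\frac{m^2}{2}(y^2-2x^2)-\frac{m^4}{12}(y^4-2x^4)=O(\eta^8+x^6+y^6).
\]
These three linear equations are independent, so $y^2-2x^2$ and $y^4-2x^4$ obey the same bound. Use the identity
\[
2x^4=(y^4-2x^4)-(y^2-2x^2)(y^2+2x^2).
\]
It gives $x^4+y^4=O(\eta^8+x^6+y^6)$, and hence $x^2=O(\eta^4)$.

Equation~(\ref{first}) now reads $\ln\lambda_1(m\beta)=mf/L+O(\eta^4/L)$ for $4\le m\le12$. In particular $f/L=O(\epsilon)$. Shifting the energy per site removes the linear term and changes $\lambda_3$ by a factor $e^{O(\epsilon)}$. We conclude that
\[
{\cal C}\big(4\beta,\ \theta c,\ (C\eta)^4\big)
\]
holds, with a constant $C\ge1$ depending only on $A$.

\emph{Step 4: iteration.}
After $s$ steps, $\beta_s=4^s\beta_0$ and $\Lambda_s=(4/\theta)^s\Lambda_0$. The rates $g_s=-\beta_s^{-1}\ln\epsilon_s$ satisfy
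\[
g_0=c_0,\qquad g_{s+1}=g_s-\beta_s^{-1}\ln(C\Lambda_s).
\]
The total loss is $O(\beta_0^{-1}\ln\Lambda_0)$, which is below $c_0/2$ for large $\beta_0$. Thus $\epsilon_s\ge e^{-\beta_s}$ and $C\eta_s=e^{-g_{s+1}\beta_s}\le e^{-c_0\beta_s/2}$, so the assumptions hold at every step.

The windows $[\Lambda_s,5\Lambda_s/\theta]$ overlap and cover all large $L$. In each window, Eq.~(\ref{levels}) gives $E_{1,2}=O(\sqrt{\eta_s})$ for even $L$. It also shows that $E_3$ for even $L$, and $E_1$ for odd $L$, are at least $c_0/2-O(1/\beta_s)$. These are the stated bounds.
\end{proof}

\subsection{Loop expansion for the effective chain}

\begin{proposition}\label{seed}
For every $h_1<h_c$ there is $c_1\in(0,1)$ such that, for arbitrarily large $r$, $H_{\rm eff}$ satisfies ${\cal C}(r,c_1,e^{-c_1r})$ for all $|h|\le h_1$.
\end{proposition}

We prove this first for $h=0$ and imaginary $h$, and then for real $h$. In this subsection $c$ and $C$ are positive constants that may change from line to line.

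\emph{Clusters.}
For even $L$, color the space-time columns between neighboring sites alternately black and white. A bar cuts its own column and bridges the two adjacent ones. The loops are the boundaries between black and white clusters.

In a planar region with white boundary, Euler's formula turns the weight (\ref{loops}) into $36$ per black cluster, $1/6$ per cut of a black column and $6$ per bridge between black columns. This is the quantum random cluster model with cluster weight $36$, at its critical point, with free boundary conditions \cite{AN,ADW}. We also allow an extra factor $z\in[0,1]$ per bridge, and write $\phi_{D,z}$ for the free measure in a region $D$. We use three known properties \cite{Grimmett,DLM}.

(a) After some black clusters have been uncovered, the rest of the configuration has the free measure of the remaining region.

(b) The FKG inequality holds, and $\phi_{D,z}$ increases stochastically with $D$ and with $z$.

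(c) For cluster weight above $4$, at the critical point, the free measure of the plane connects a given point to distance $s$ with probability at most $e^{-cs}$ \cite{DLM}.

\noindent By (b), (c) and a union bound over unit segments, for any region of size $O(r)$ and any $z\le1$,
\begin{equation}
\phi_{D,z}(\text{some black cluster has diameter}\ge s)\le Cr^2e^{-cs}.
\label{decay}
\end{equation}

\emph{Long loops are rare.}
Let $R$ be an integer to be fixed below. Let $r$ and $L$ be multiples of $4R$, with $r$ large and $r\le L,\beta\le3r$. Put $\ell_x=L/4R$ and $\ell_\tau=\beta/4R$. Let $\mathbb P$ be the probability measure on the torus defined by Eq.~(\ref{loops}) at $h=0$.

Follow a loop until the piece traced first has width $\ell_x+1$ or height $\ell_\tau+1$. If this happens, the piece crosses an $\ell_x\times2\ell_\tau$ box from left to right, or a $2\ell_x\times\ell_\tau$ box from bottom to top. The box can be chosen with its vertical sides on midlines of columns and its base at an integer time.

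We also specify the two ends of the crossing. On a horizontal side an end is a site. On a vertical side it is one of the two strands of a bar, and we identify the bar by its ordinal number along that side. Inserting a bar multiplies the weight by at most $6$, so the bars are dominated by a Poisson process of rate $6$. Ordinal numbers above $r^2$ thus have probability $O(e^{-r})$. This leaves polynomially many crossing events $F$.

The measure $\mathbb P$ is reflection positive across the sides of the boxes. Indeed, write the factor $6$ of each loop as a sum over its label $\sigma$. Fix the bars on the reflection lines and the labels of the strands that cross those lines. The two halves are then independent and have mirror image distributions. The chessboard estimate \cite{FILS} gives
\[
\mathbb P(F)\le\mathbb P(F^*)^{1/(8R^2)},
\]
where $F^*$ is the event that the reflected copy of $F$ occurs in each of the $8R^2$ boxes tiling the torus. Because the ends were specified, these crossings join into $2R$ disjoint parallel loops that wind around the torus.

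Open the torus along box boundaries by deleting the bars in one column, which we may call white, and cutting all black columns at one time. Each bar changes the number of loops by at most one. Passing to the free measure of the resulting rectangle therefore costs a factor of at most $e^{6\beta}6^L$.

The winding loops leave $2R$ disjoint strands that cross the rectangle. Each strand borders a black cluster of diameter at least $r-2$, and a cluster borders at most two of the strands. Uncover such clusters one at a time. By (a) and Eq.~(\ref{decay}),
\[
\mathbb P(F^*)\le e^{6\beta}6^L\,(Cr^2e^{-cr})^R .
\]
Fix $R\ge10$ so that this is below $e^{-r}$ for large $r$. Then, with probability $1-O(e^{-cr})$, every loop has width and height at most $r/10$.

Let ${\cal S}$ be the event that all black clusters have diameter at most $r/10$ in the maximum norm, and let $Z_{\cal S}$ be its weight. If all loops are small, either ${\cal S}$ or its white counterpart holds. These two events are disjoint, have equal weight by translation, and contain no winding loops. For imaginary $h$ the remaining configurations have weights no larger in modulus than at $h=0$. Therefore
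\begin{equation}
Z(L,\beta)=2Z_{\cal S}\,[1+O(e^{-cr})]\qquad(h\text{ zero or imaginary}).
\label{twoS}
\end{equation}

\emph{The weight of ${\cal S}$.}
We switch on the bridges gradually. At $z=0$ the black columns are independent, each with weight $e^{6\beta}+35$, and long uncut segments are exponentially rare. Thus $Z_{\cal S}=e^{3\beta L}[1+O(e^{-cr})]$ at $z=0$.

The derivative $\partial_z\ln Z_{\cal S}$ is an integral, over the position of a new bridge, of the mean factor by which that bridge changes the weight. The factor is $6$ if its end points $X$ and $X'$ were already connected, and $1/6$ if they were not. It is zero if the new configuration leaves ${\cal S}$.

Uncover all black clusters that meet the exterior of the square of radius $r/3$ around the new bridge. On ${\cal S}$, the remaining region $D$ contains the square $D_0$ of radius $r/5$. It carries the measure $\phi_{D,z}$ conditioned on ${\cal S}$. By Eq.~(\ref{decay}), both this conditioning and the restriction on the new configuration have an effect $O(e^{-cr})$.

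Let $\phi_z$ be the free measure of the plane. Properties (a) to (c) give
\[
\phi_{D_0,z}(X\leftrightarrow X')\le\phi_{D,z}(X\leftrightarrow X')\le\phi_z(X\leftrightarrow X')\le\phi_{D_0,z}(X\leftrightarrow X')+Ce^{-cr}.
\]
For the last inequality, uncover the clusters that meet the exterior of $D_0$. Integrating over $z$ yields
\begin{equation}
\ln Z_{\cal S}=-\beta Le_0+O(e^{-cr}),\qquad
-e_0=3+\frac1{12}\int_0^1\big[1+35\,\phi_z(X\leftrightarrow X')\big]dz .
\end{equation}
Letting $r\to\infty$ identifies $e_0$ as the ground state energy per site at $h=0$. We shift it to zero, so that Eq.~(\ref{twoS}) becomes $Z=2+O(e^{-cr})$.

\emph{Eigenvalues at imaginary $h$.}
Here $W$ is self-adjoint. Apply Lemma~\ref{pair} to $p_k=\lambda_k^r$, using the lengths $r$, $2r$ and $3r$. Uniformly for $\beta\in[r,3r]$ and imaginary $h$,
\begin{equation}
|\lambda_{1,2}|=1+O(e^{-cr}),\qquad\sum_{k\ge3}|\lambda_k|^r=O(e^{-cr}),\qquad|\lambda_3|\le e^{-c}.
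\label{imag}
\end{equation}

At $h=0$, $Z(r+1,\beta)$ is close to $2$ or to $0$, according to the sign of $\lambda_2$. By continuity the same alternative holds on all of $[r,3r]$. In the first case, Lemma~\ref{pair} gives an isolated pair of levels on an odd ring. They span a two dimensional representation of $SO(6)$, which must be trivial. This is impossible, because $-1\in SO(6)$ acts as $-1$ on an odd ring. Hence $\lambda_2<0$, and
\begin{equation}
Z(L,\beta)=O(e^{-cr})\qquad(h=0,\ L\text{ odd},\ r<L\le r^2).
\label{odd}
\end{equation}

\emph{Eigenvalues at real $h$.}
Choose $h_1<h_2<h_3<h_c$, and $\vartheta\in(0,1)$ with $h_3/(1-\vartheta)<h_c$. Write
\[
H_{\rm eff}(h)=\vartheta H_{\rm eff}(0)+(1-\vartheta)H_{\rm eff}\big(h/(1-\vartheta)\big).
\]
For $|h|\le h_3$ the last term has zero ground state energy per site, since ${\cal M}$ vanishes below $h_c$. Equation~(\ref{imag}) applies at all large $\beta$, so
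\[
1\le\lambda_1(\beta,h)\le\lambda_1(\vartheta\beta,0)=1+O(e^{-cr}).
\]

By Eq.~(\ref{loops}), $Z$ is even in $h$, and $|Z|$ at complex $h$ is at most $Z$ at ${\rm Re}\,h$. Apply the three lines theorem to $\Xi(L)$ in the strip $0\le{\rm Re}\,h\le h_3$, using Eq.~(\ref{imag}) on the imaginary axis. Letting $L\to\infty$ in Eq.~(\ref{Xi}) gives $|\lambda_3|\le e^{-c}$ for real $|h|\le h_2$.

Now take $L$ odd and close to a large fixed multiple of $r$. By Eq.~(\ref{apriori}), $Z=\lambda_1^L+\lambda_2^L+O(e^{-r})$ for $|h|\le h_2$. This is $O(1)$ at $h_2$, and $O(e^{-cr})$ at $h=0$ by Eq.~(\ref{odd}). Since $\ln Z$ is convex in $h$, it follows that $Z=O(e^{-cr})$ for $|h|\le h_1$. As in Step 3 above, $\lambda_2$ is then real and equals $-1+O(e^{-cr})$. This proves Proposition~\ref{seed}.

\subsection{MI lobes at finite hopping}

We can now prove Theorem~\ref{two}. Put $c_0=c_1/2$, and fix an $r$ from Proposition~\ref{seed} that is above the threshold of Proposition~\ref{crit}.

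We claim that the bosonic chain satisfies ${\cal C}(r,c_0,e^{-c_0r})$ for $|h|\le h_1$ when $\kappa$ is small enough. Otherwise there is a sequence of violations approaching the strong coupling limit, along which $h$ and $\beta\in[r,3r]$ converge. The Hilbert-Schmidt norms are bounded, so $|\lambda_k|\le Ck^{-1/2}$. Along a subsequence every $\lambda_k$ converges, and by dominated convergence so does $\sum_k\lambda_k^L$ for each $L\ge3$.

By Lemma~\ref{finite}, the limiting power sums are those of $H_{\rm eff}$. Power sums determine the nonzero eigenvalues with their multiplicities. The limiting eigenvalues thus satisfy the stronger condition ${\cal C}(r,c_1,e^{-c_1r})$, which is a contradiction.

Proposition~\ref{crit} now gives all the spectral bounds, with $\gamma$ and $L_0$ uniform in $t$, $\Delta$ and $h$. It gives the same bounds for $H_{\rm eff}$.

It remains to find the quantum numbers. Fix an even $L\ge L_0$. The parameter region of the theorem is connected, and $E_3>E_2$ throughout it. The sectors of fixed $N$ are finite dimensional, and by Eq.~(\ref{lower}) only finitely many of them contain low levels. The projector on the two lowest states is therefore continuous, so their particle numbers, spins and momenta are constant on the region. By Lemma~\ref{finite} these are the quantum numbers of the two lowest states of $H_{\rm eff}$ at $h=0$.

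Those two states span a representation of $SO(6)$, which must be trivial. Hence $Q=0$ and the total spin is zero. Finally, consider the Lieb-Schultz-Mattis twist $\exp(\pm i\pi\sum_jjq_j/L)$ \cite{LSM}. Since $e^{i\pi q_j}=-1$, it raises the energy of $H_{\rm eff}$ by $O(1/L)$ and shifts the momentum of a state with $Q=0$ by $\pi$. After enlarging $L_0$, the twisted ground state has energy below $E_3$. The two lowest momenta must then differ by $\pi$. This completes the proof.

\section{Conclusion}

We have shown that an attractive three body interaction does not remove the second and fourth MI lobes of the antiferromagnetic spin-1 chain at the threshold $|U_3|=U_0+2U_2$. Just beyond it, for all sufficiently small nonzero hopping, both lobes are present as incompressible gapped phases with two ground states. Their widths are given by Eq.~(\ref{width}), and the limiting density between the odd lobes follows the XXZ magnetization curve at anisotropy $3$.

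The spin is essential. For spin-0 bosons the same elimination leaves two states per site and gives the gapless $SU(2)$ chain, consistent with the pair superfluid of Ref.~\cite{Singh}. For spin-1 bosons it leaves six states and gives a gapped chain. The single site MFA misses the resulting lobes because they are stabilized by entanglement between neighboring sites.

The constant $\kappa$ is not computed, so we make no claim at a specified parameter value such as $U_3=-1.4U_0$. We also have not evaluated a local dimer order parameter at finite $t$. In higher dimensions we have proved only the $SU(6)$ limit. Quantum Monte Carlo studies find a valence bond solid for that model on the square lattice \cite{Harada,Beach}, which suggests that the even lobes survive there as well.

\end{document}
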